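\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hh}{\widehat{h}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

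\begin{document}

\title[Smith theory in $K3^{[n]}$-type]{Smith theory for holomorphic symplectic manifolds of $K3^{[n]}$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group of automorphisms of prime order $p$ of a manifold $X$ of $K3^{[n]}$-type. For $n=2$ and $p\notin\{2,5,23\}$, Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti computed the dimension of $H^*(X^G,\IF_p)$ from lattice invariants. We extend their result to a product formula valid for every $n$ and every odd $p$ not dividing $n-1$, and we show that the cohomology of $X^G$ then has no $p$-torsion. With coefficients in a canonical local system of rank one, the formula holds for all $n$ and all odd $p$. We also treat a class of involutions in every dimension, and we settle the case $n=2$ for all primes.
\end{abstract}

\maketitle

\section{Introduction}

When a group $G=\langle g\rangle$ of prime order $p$ acts on a compact manifold $X$, Smith theory bounds the total Betti number $h^*(X^G,\IF_p)$ of the fixed locus in terms of the $G$-module $H^*(X,\IF_p)$. The bound is attained exactly when the spectral sequence
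\begin{equation}\label{eq:ss}
E_2^{i,j}=H^i(G;H^j(X,\IF_p))\Longrightarrow H^{i+j}_G(X,\IF_p)
\end{equation}
degenerates at $E_2$. Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti~\cite{BNS} proved this degeneracy for automorphisms of fourfolds of $K3^{[2]}$-type with $p\notin\{2,5,23\}$. They deduced a formula for $h^*(X^G,\IF_p)$ in terms of the integers $a,m$ defined by
$$
H^2(X,\IZ)/(T\oplus S)\cong(\IZ/p\IZ)^a,\qquad \rank S=(p-1)m,
$$
where $T$ is the invariant lattice and $S$ is its orthogonal complement.

In this paper $X$ is of $K3^{[n]}$-type for an arbitrary $n\geq2$. Then $H^2(X,\IZ)=v^\perp$ for a primitive vector $v$ of square $2n-2$ in the Mukai lattice $\Lambda$. A \emph{lift} of $g$ is an isometry $\gamma$ of $\Lambda$ that fixes $v$ and restricts to $\eta g^*$ on $v^\perp$, where $\eta=1$ for odd $p$ and $\eta=\pm1$ for $p=2$. There is exactly one lift, except for $n=p=2$ where there are two. We let $G$ act on $\Lambda$ through $\gamma$ and write
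$$
\Lambda\otimes\IZ_p\cong \IZ_p^{\oplus t}\oplus\IZ_p[\zeta]^{\oplus s}\oplus\IZ_p[G]^{\oplus r},
$$
with $\zeta$ a primitive $p$-th root of unity. Define integers $\Theta_n$ by
$$
\sum_{n\geq0}\Theta_nq^n=\prod_{k\geq1}\frac{1}{(1-q^k)^t(1-q^{pk})^r}\prod_{p\nmid k}(1+q^k)^s.
$$
We call $\gamma$ \emph{split} if it fixes a vector $z\in\Lambda$ with $(z,v)=1$. In this case $\Lambda\cong H^2(X,\IZ)\oplus\IZ$ as a $\gamma$-module. The ideal $(v,\Lambda^\gamma)\subset\IZ$ contains $p$ and $2n-2$, so $\gamma$ is always split when $p\nmid 2n-2$. Natural automorphisms of Hilbert schemes have a split lift for every $p$. Our main result is the following.

\begin{theorem}\label{thm:split}
Let $X$ be of $K3^{[n]}$-type and let $G$ be a group of automorphisms of odd prime order $p$. Assume that $p\nmid n-1$, or more generally that $\gamma$ is split. Then \eqref{eq:ss} degenerates at $E_2$, the group $H^*(X^G,\IZ)$ has no $p$-torsion, and
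$$
h^*(X^G,\IF_p)=h^*(X^G,\IQ)=\Theta_n,
$$
with $r=a$, $s=m-a$ and $t=24-a-(p-1)m$.
\end{theorem}

The hypothesis can be dropped if one twists the coefficients by a canonical complex local system $\cL$ of rank one on $X^G$ (Definition~\ref{def:L}). Its monodromy lies in $\mu_p$, and it is trivial when $\gamma$ is split.

\begin{theorem}\label{thm:twisted}
For every $X$ of $K3^{[n]}$-type and every group $G$ of automorphisms of odd prime order $p$, one has
$$
h^*(X^G,\cL)=\Theta_n\leq h^*(X^G,\IF_p).
$$
\end{theorem}

For $p=2$ the degeneracy can fail. We say that $\gamma$ is \emph{of Enriques type} if the lattice $\ker(\gamma+1)$ is isometric to $U(2)\oplus E_8(-2)$ or to $U\oplus U(2)\oplus E_8(-2)$.

\begin{theorem}\label{thm:invol}
Let $g$ be an involution of a manifold $X$ of $K3^{[n]}$-type, with a lift $\gamma$ fixing an isotropic vector $z$ such that $(z,v)=1$. Then \eqref{eq:ss} degenerates at $E_2$ if and only if $\gamma$ is not of Enriques type, and in that case $h^*(X^G,\IF_2)=\Theta_n$.
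\end{theorem}

In dimension four the answer is complete.

\begin{theorem}\label{thm:four}
Let $X$ be of $K3^{[2]}$-type and let $G$ be a group of automorphisms of any prime order $p$. Then $g$ has a unique split lift $\gamma$. If $p=2$ and $\gamma$ is of Enriques type, then \eqref{eq:ss} does not degenerate and $h^*(X^G,\IF_2)=16$. In all other cases it degenerates at $E_2$ and
$$
h^*(X^G,\IF_p)=\begin{cases}
\binom{25-2a-(p-2)m}{2}+24-a-(p-1)m&\text{if } p\geq3,\\[1ex]
301-48a+2a^2+\eta\,(23-2m)&\text{if } p=2.
\end{cases}
$$
\end{theorem}

The first line, once expanded, is the formula of~\cite{BNS}. For $n\geq3$ we do not determine $h^*(X^G,\IF_p)$ when $\gamma$ is not split, nor for non-symplectic involutions outside Theorem~\ref{thm:invol}.

The formula of \cite{BNS} was used in the classification of Boissi\`ere--Camere--Sarti~\cite{BCS}. The orders $5$ and $23$ on fourfolds are studied in \cite{BNT,BCMS}, and the Chern numbers of the fixed surface of an involution in Beauville~\cite{Beauville}. In higher dimension, Camere--Cattaneo~\cite{CC} classify the lattices of non-symplectic actions of odd prime order. Symplectic fixed loci are described by Kamenova--Mongardi--Oblomkov~\cite{KMO} and by Beckmann--Oberdieck~\cite{BO}, who also compute Euler characteristics. Menet~\cite{Menet} gives degeneracy criteria for actions with isolated fixed points and treats symplectic actions of order $5$ and $7$ with $n<p$. Baird~\cite{Baird} computes the rational cohomology of the fixed locus of natural non-symplectic involutions. Maximality of involutions modulo $2$ is studied in Kharlamov--R\u{a}sdeaconu~\cite{KR} and Billi--Fu--Grossi--Kharlamov~\cite{BFGK}.

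Theorem~\ref{thm:split} is proven in Section~\ref{ss:split}. Markman's formula for the diagonal makes $H^*(X,\IZ)$ a direct summand of a universal ring of Chern classes (Proposition~\ref{prop:summand}; B\"ulles~\cite{Bulles} uses the diagonal in a similar way for rational motives). The Tate cohomology of this ring was computed by Borcherds~\cite{Borcherds} in his work on modular moonshine. In place of the Lefschetz criterion used in \cite{BNS}, we construct a diffeomorphism of $X$ that commutes with $G$ and separates even from odd Tate cohomology (Proposition~\ref{prop:diffeo}). Theorem~\ref{thm:twisted} follows from a $K$-theoretic version of this argument (Section~\ref{ss:twisted}). Involutions are treated in Section~\ref{sec:invol}.

\section{Terminology and notation}

Put $\sigma=1+g+\cdots+g^{p-1}$ and $I=\IZ_p[G]/(\sigma)\cong\IZ_p[\zeta]$. A \emph{$G$-lattice} is a $G$-module $M$ that is free of finite rank over $\IZ$ or $\IZ_p$. The module $M\otimes\IZ_p$ is a direct sum of copies of $\IZ_p$, $I$ and $\IZ_p[G]$; for $p=2$ the analogous statement holds over $\IZ$. The Tate cohomology $\hH^i(M)=\hH^i(G;M)$ is graded by $i\in\IZ/2\IZ$. The multiplicities of $\IZ_p$ and $I$ are $\dim\hH^0(M)$ and $\dim\hH^1(M)$, so that
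\begin{equation}\label{eq:trace}
\tr(g|M)=\dim\hH^0(M)-\dim\hH^1(M).
\end{equation}
We set $\hh(M)=\dim\hH^0(M)+\dim\hH^1(M)$. This equals $\dim H^i(G;M/p)$ for all $i>0$. The cup product $\hH^*(M)\otimes\hH^*(M')\to\hH^*(M\otimes M')$ is an isomorphism, as one checks on the three indecomposable lattices.

Let $p$ be odd. A \emph{parity} of a $G$-lattice $M$ over $\IZ_p$ is a $G$-automorphism $\varepsilon$ with $\varepsilon^2=1$ that acts by $(-1)^i$ on $\hH^i(M)$. Applying \eqref{eq:trace} to its two eigenlattices gives
\begin{equation}\label{eq:parity}
\hh(M)=\tr(g\varepsilon|M).
\end{equation}

We write $h^*$ for the total dimension of cohomology and $K$ for complex topological $K$-theory. The fixed locus $X^G$ is also denoted by $F$.

\section{A computation in group cohomology}

For a free module $M$ of finite rank over $\IZ$, let $R(M)=\bigoplus_kR_k(M)$ be the graded commutative ring with generators $c_k(x)$ of degree $k\geq1$, for $x\in M$, and relations $c(x+y)=c(x)c(y)$, where $c=1+c_1+c_2+\cdots$. It is the polynomial ring on the $c_k(x_i)$, for any basis $(x_i)$ of $M$. The ring $R(M)\otimes\IZ_p$ depends functorially and continuously on $M\otimes\IZ_p$, by the rule $c(\lambda x)=c(x)^\lambda$, and this defines $R$ for lattices over $\IZ_p$. The $k$-th Newton polynomial $\nu_k(x)$ in the $c_i(x)$ is linear in $x$, and equals $\pm kc_k(x)$ modulo decomposable elements. For $\alpha\in R(M)$ put $\Nm\alpha=\prod_{i=0}^{p-1}g^i\alpha$.

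The following result is due to Borcherds~\cite[\S5]{Borcherds}. We recall the argument because we need the generators.

\begin{proposition}\label{prop:R}
Let $M=\IZ_p^{\oplus t}\oplus I^{\oplus s}\oplus\IZ_p[G]^{\oplus r}$, and let $x_i$, $y_j$, $w_l$ be generators of the summands of the three types. A basis of $\hH^*(R(M))$ is given by the products of a monomial in the even classes $c_k(x_i)$ and $\Nm c_k(w_l)$, for $k\geq1$, with a square-free monomial in the odd classes $\nu_k(y_j)$, for $p\nmid k$.
\end{proposition}

\begin{proof}
Since $R$ turns direct sums into tensor products, we may assume that $M$ is indecomposable. The case $M=\IZ_p$ is clear. For $M=\IZ_p[G]w$, the group permutes the monomials in the $c_k(g^iw)$, and the fixed ones are the monomials in the $\Nm c_k(w)$.

The ring $R(I)$ is the quotient of $R(\IZ_p[G]w)$ by the invariant elements $c_{pk}(\sigma w)$, for $k\geq1$, and $\nu_k(\sigma w)=\sigma\nu_k(w)$, for $p\nmid k$. These are part of a system of polynomial generators. We divide by them one at a time and use the long exact sequences.

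The class of $c_{pk}(\sigma w)$ in $\hH^0$ is $\Nm c_k(w)$. These classes form a regular sequence, so after dividing by the first family the Tate cohomology is $\IF_p$, in degree zero. Each remaining step has the form
$$
0\longrightarrow Q\xrightarrow{\ \sigma\nu_k(w)\ }Q\longrightarrow Q'\longrightarrow0.
$$
The first map is zero on Tate cohomology. The connecting map is $\hH^*(Q)$-linear and sends the odd class $\nu_k(w)$ of $Q'$ to $1$. Hence $\hH^*(Q')$ is free over $\hH^*(Q)$ with basis $1,\nu_k(w)$.
\end{proof}

\begin{corollary}\label{cor:R}
Let $p$ be odd. The involution of $M$ equal to $-1$ on $I^{\oplus s}$ and to $1$ on the other summands induces a parity of every $R_k(M)$.
\end{corollary}

\section{Equivariant cohomology}

In this section $X$ is any compact smooth $G$-manifold whose integral cohomology is torsion-free and concentrated in even degrees.

\subsection{Degeneracy of the spectral sequence}

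We recall a classical criterion.

\begin{lemma}\label{lem:upper}
One has $h^*(F,\IF_p)\leq\hh(H^*(X,\IZ))$, with equality if and only if \eqref{eq:ss} degenerates at $E_2$.
\end{lemma}

\begin{proof}
For large $k$, the localisation theorem gives $\dim H^k_G(X,\IF_p)=h^*(F,\IF_p)$, while the part of $E_2$ of total degree $k$ has dimension $\hh(H^*(X,\IZ))$. Multiplication by a generator of $H^2(G;\IF_p)$ is injective on the positive columns of $E_2$. So the first non-zero differential, if there is one, is non-zero in arbitrarily large degrees.
\end{proof}

We also use the integral Tate spectral sequence (see \cite[VII.10]{Brown}). It is multiplicative and $2$-periodic in $i$:
\begin{equation}\label{eq:tate}
\hH^i(H^j(X,\IZ))\Longrightarrow\hH^{i+j}_G(X,\IZ)\cong\hH^{i+j}_G(F,\IZ)\cong\bigoplus_{k\equiv i+j\ (2)}H^k(F,\IF_p).
\end{equation}
The last isomorphism is additive and natural in $F$.

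\subsection{A lower bound for the cohomology of the fixed locus}

\begin{proposition}\label{prop:lower}
Let $p$ be odd and let $\varphi$ be a diffeomorphism of $X$ commuting with $G$. Assume that $(\varphi^*)^{p^i}$ converges on $H^*(X,\IZ_p)$ to an automorphism $\varepsilon$ with $\varepsilon^2=1$. Put $\theta=\tr(g\varepsilon|H^*(X,\IZ_p))$.
\begin{enumerate}
\item One has $h^*(F,\IF_p)\geq\theta$. If equality holds, then $H^*(F,\IZ)$ has no $p$-torsion.
\item Let $\cL$ be the complex local system of rank one associated with a $\mu_p$-torsor on $F$ whose isomorphism class is fixed by $\varphi$. Then $h^*(F,\cL)\geq\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi_\pm$ be the Euler characteristic of the generalised eigenspace of $\varphi$ for $\pm1$ in $H^*(F,\IF_p)$. Let $H_\pm$ be the eigenlattices of $\varepsilon$. The diffeomorphism $\varphi$ acts on \eqref{eq:tate}, and its generalised eigenspaces in $E_2$ are the groups $\hH^*(H_\pm)$. Taking Euler characteristics over one period and using \eqref{eq:trace}, we get $\chi_\pm=\tr(g|H_\pm)$. Thus $\theta=\chi_+-\chi_-\leq h^*(F,\IF_p)$.

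If equality holds, the only eigenvalue of $\varphi$ on $H^k(F,\IF_p)$ is $(-1)^k$. Let $A$ be the $p$-primary torsion of $H^k(F,\IZ)$. Then $A/p$ embeds in $H^k(F,\IF_p)$, so $\varphi-(-1)^k$ is nilpotent on $A$. But $A[p]$ is a quotient of $H^{k-1}(F,\IF_p)$. Hence $A=0$.

For (2), lift $\varphi$ to the torsor. It then acts on the cohomology of the associated local system of free $\IZ_p[\zeta]$-modules of rank one, whose reduction modulo $1-\zeta$ is the constant system $\IF_p$. Decompose this cohomology according to the eigenvalues of $\varphi$ modulo $1-\zeta$. By the Bockstein sequence, the alternating sum of the ranks of the summands belonging to $\pm1$ is $\chi_\pm$. Hence $h^*(F,\cL)\geq\chi_+-\chi_-$.
\end{proof}

\subsection{An upper bound from $K$-theory}

\begin{lemma}\label{lem:Ksmith}
Let $Y$ be a finite pointed $G$-complex with $\widetilde K^*(Y)$ torsion-free. Then $\dim\widetilde H^*(Y^G,\IQ)\leq\hh(\widetilde K^*(Y))$.
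\end{lemma}

\begin{proof}
Denote the two sides by $b$ and $h$. Let $\xi$ be a non-trivial character of $G$, let $S_k$ be the unit sphere of $\xi^{\oplus k}$, and put $M=\widetilde K_G^*(Y)$ and $M_k=\widetilde K^*_G(Y\wedge S_{k+})$. By Segal~\cite{Segal}, $M$ is finitely generated over the representation ring, and its specialisation at $\xi=\zeta$ has rank $b$ over $\IZ[\zeta]$. By the Gysin sequence, $M_k$ contains $(1-\xi)M/(1-\xi)^kM$. This is a finitely generated module over $\IZ[\zeta]/(1-\zeta)^{k-1}$, so it is finite, and its order is at least $p^{(k-1)b}$.

Since $G$ acts freely on $S_k$, there is a spectral sequence $H^i(S_k/G;\widetilde K^*(Y))\Rightarrow M_k$. The torsion of its $E_2$-term consists of the Tate groups in the columns $1\leq i\leq2k-1$, so it has order at most $p^{kh}$. By transfer, the sequence degenerates rationally. All differentials therefore have finite image, and the torsion of $M_k$ has order at most $p^{kh}$. Thus $(k-1)b\leq kh$ for all $k$.
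\end{proof}

\section{The cohomology of manifolds of $K3^{[n]}$-type}

\subsection{Basic facts on monodromy}\label{ss:facts}

Let $X$ be of $K3^{[n]}$-type. Parallel transport gives a diffeomorphism between $X$ and the Hilbert scheme $\Sigma^{[n]}$ of a projective K3 surface $\Sigma$. Put $\Lambda=K(\Sigma)$, with $(x,y)=-\chi(x^\vee\otimes y)$. Let $v$ be the class of an ideal sheaf of $n$ points, and let $\Gamma$ be the stabiliser of $v$ in $O(\Lambda)$. The universal sheaf $\cE$ on $\Sigma\times X$ defines
\begin{equation}\label{eq:e}
e\colon\Lambda\to K(X),\qquad e(x)=-\mathrm{pr}_{X!}(x^\vee\otimes\cE),
\end{equation}
and $e(x)$ has rank $(x,v)$. We use the following results of Markman: see \cite{MarkmanGen} for the generators and the diagonal, and \cite[\S1.1]{MarkmanMon} for the rest.

\begin{enumerate}
\item[(M1)] The ring $H^*(X,\IZ)$ is torsion-free and generated by the Chern classes of the $e(x)$. The map $x\mapsto c_1(e(x))$ identifies $v^\perp$ with the lattice $H^2(X,\IZ)$.
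\item[(M2)] Let $(x_i)$, $(x_i^*)$ be dual bases of $\Lambda$ and put $E=\sum_ie(x_i^*)^\vee\boxtimes e(x_i)\in K(X\times X)$. Outside the diagonal $\Delta$, this is the class of the vector bundle of rank $2n-2$ formed by the $\mathrm{Ext}^1$ groups. One has $c_{2n-1}(E)=0$ and $c_{2n}(E)=[\Delta]$.
\item[(M3)] There is an action $\rho$ of $\Gamma$ on the graded ring $H^*(X,\IZ)$ such that $\rho(u)\ch e(x)=\ch e(ux)\cdot\exp(\ell_u)$, with $\ell_u\in H^2(X,\IZ)$ independent of $x$.
\item[(M4)] Let $D$ act by $(-1)^k$ on $H^{2k}$. If $u\in\Gamma$ preserves the orientation of the positive four-spaces, then $\rho(u)$ is a monodromy operator; otherwise $D\rho(u)$ is one. Every monodromy operator is of this form on $H^2$ \cite[\S9]{MarkmanSurvey}, and it is determined by its action on $H^2$, as follows from \cite[Lemma~2.1]{MarkmanUniv}.
\end{enumerate}

By (M4), $g$ has a lift $\gamma$. On $H^*(X,\IZ)$ one has $g^*=\rho(\gamma)$ if $\eta=1$, and $g^*=D\rho(\gamma)$ if $\eta=-1$.

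Tensoring all $e(x)$ by the same line bundle preserves these properties. Given $z\in\Lambda$ with $(z,v)=1$, we may thus \emph{normalise at $z$}, that is, arrange that $c_1(e(z))=0$. Then
\begin{equation}\label{eq:norm}
c_1(e(x))=x-(x,v)z,\qquad \ell_u=z-uz.
\end{equation}

We use the Torelli theorem in the following form (see \cite{MarkmanSurvey,AV}). A monodromy operator of $H^2$ that preserves the Hodge structure and a K\"ahler class comes from a unique automorphism. Moreover, let $\mathfrak M$ be the component of the moduli space of marked manifolds that contains $X$. There is a monodromy invariant set $\cW\subset H^2(X,\IZ)$ of wall classes with the following property. Let $\omega$ be a period and $\kappa$ a class in the positive cone of $\omega^\perp$. There is a point of $\mathfrak M$ with period $\omega$ at which $\kappa$ is K\"ahler if and only if no element of $\cW$ is orthogonal to both, and this point is then unique.

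\subsection{Traces}

\begin{lemma}\label{lem:trace}
The action $\rho$ extends to an algebraic representation of $O(v^\perp\otimes\IQ)$ on $H^*(X,\IQ)$. For $u$ of determinant one, $\tr\rho(u)$ is the coefficient of $q^n$ in
$$
\prod_{k\geq1}\det(1-q^ku\,|\,\Lambda)^{-1}.
$$
As a module over $O(H^2(\Sigma,\IZ))\subset\Gamma$, the lattice $H^*(X,\IZ)$ is isomorphic to $R_n(\Lambda)$.
\end{lemma}

\begin{proof}
The classes $\ch e(x)\cdot\exp(-c_1(e(v))/(2n-2))$ depend linearly and $\Gamma$-equivariantly on $x$, and their components generate $H^*(X,\IQ)$. So $H^*(X,\IQ)$ is a quotient of an algebraic representation by a $\Gamma$-stable subspace. Since $\Gamma$ is Zariski dense in $O(v^\perp\otimes\IQ)$, the first claim follows.

A monodromy operator $u$ of $\Sigma$ induces a monodromy operator of $\Sigma^{[n]}$. It acts on the Nakajima basis by $\mathfrak q_k(\alpha)\mapsto\mathfrak q_k(u\alpha)$, and it equals $\rho(u)$ by (M4). By Zariski density this description of $\rho$ holds on the whole orthogonal group of $H^2(\Sigma)$, and gives the trace formula there. That group contains a maximal torus of $SO(v^\perp\otimes\IC)$, so the formula holds for all $u$ of determinant one.

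Finally, identify $\mathfrak q_k(\alpha)$ with $\nu_k(\alpha)$ for $\alpha\in H^2(\Sigma,\IZ)$. The integral basis of Qin--Wang~\cite[Theorem~5.4, Remark~5.6]{QW} shows that $\bigoplus_nH^*(\Sigma^{[n]},\IZ)$ is the tensor product of $R(H^2(\Sigma,\IZ))$ with a graded lattice built from $H^0(\Sigma)$ and $H^4(\Sigma)$. The latter has trivial action and the same ranks as $R(\IZ^2)$.
\end{proof}

\subsection{A direct summand}

\begin{proposition}\label{prop:summand}
Normalise at $z$ and let $\Gamma_z\subset\Gamma$ be the stabiliser of $z$. The ring homomorphism $\pi\colon R(\Lambda)\to H^*(X,\IZ)$, $c_k(x)\mapsto c_k(e(x))$, is $\Gamma_z$-equivariant and has an additive $\Gamma_z$-equivariant section.
\end{proposition}

\begin{proof}
The equivariance follows from (M3) and \eqref{eq:norm}. The Chern classes of duals, sums and products of virtual bundles of given ranks are universal integral polynomials in the Chern classes of these bundles. Applied to $c_{2n}(E)$, this gives an element $C=\sum_j C'_j\otimes C''_j\in R(\Lambda)\otimes R(\Lambda)$ with $(\pi\otimes\pi)(C)=[\Delta]$.

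Put $\ch(x)=(x,v)+\sum_k\nu_k(x)/k!$, which is linear in $x$. Over $\IQ$, the element $C$ is a universal polynomial in the components of $\sum_i\ch(x_i^*)\otimes\ch(x_i)$. It is therefore $\Gamma$-invariant. The required section is
$$
\alpha\longmapsto\sum_j\left(\int_X\alpha\cdot\pi(C'_j)\right)C''_j.\qedhere
$$
\end{proof}

\section{Automorphisms of odd order}

In this section $p$ is odd.

\subsection{A commuting diffeomorphism}

\begin{proposition}\label{prop:diffeo}
There exist an orientation preserving $f\in\Gamma$ and a diffeomorphism $\varphi$ of $X$ such that:
\begin{enumerate}
\item $f$ commutes with $\gamma$, is the identity on $\Lambda^\gamma$, acts by $-1$ on $\hH^1(\Lambda)$, and satisfies $f^2\equiv1$ modulo $p$;
\item $\varphi$ commutes with $G$ and $\varphi^*=\rho(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s=0$, take the identity. Assume that $s>0$. Note that $S=(\Lambda^\gamma)^\perp$ has discriminant $p^r$ and that $m=r+s$.

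\smallskip
\noindent(a) \emph{The non-symplectic case: construction of $f$.} The cup product defines a non-degenerate skew-symmetric form on $\hH^1(\Lambda)$, so $s$ is even and $m\geq2$. Let $M\cong I^{\oplus s}$ be a direct summand of $\Lambda\otimes\IZ_p$. The map $M\to M^*$ given by the bilinear form is an isomorphism on $\hH^1$, that is, modulo $1-\zeta$. So $M$ is unimodular. Let $\varepsilon_0$ be the isometry equal to $-1$ on $M$ and to $1$ on $M^\perp$.

The space $S\otimes\IQ$ is a hermitian space of dimension $m$ over $\IQ(\zeta)$. Let $\mathbf H$ be its special unitary group, viewed over $\IQ$ and acting trivially on $\Lambda^\gamma$. Since $s$ is even, $\varepsilon_0\in\mathbf H(\IQ_p)$. The group $\mathbf H$ is simply connected and almost $\IQ$-simple. The eigenspace $V\subset S\otimes\IC$ of $\gamma$ that contains the symplectic form $\omega_X$ has signature $(1,m-1)$, so $\mathbf H(\IR)$ is not compact. By strong approximation \cite[Theorem~7.12]{PR}, there is $f\in\mathbf H(\IQ)$ with $f(\Lambda)=\Lambda$ and $f\equiv\varepsilon_0$ modulo $p$. It satisfies (1). It preserves the orientation because $\mathbf H(\IR)$ is connected.

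\smallskip
\noindent(b) \emph{The non-symplectic case: construction of $\varphi$.} Fix a $G$-invariant K\"ahler class $\kappa$. The positive lines in $V$ form a complex ball $B$ of periods. Remove from $B$ the hyperplanes $w^\perp$ for all $w\in\cW\cap\kappa^\perp$. None of them contains $\omega_X$, so the remaining set $B^\circ$ is the complement of countably many proper complex hyperplane sections. It is stable under $f$, and we can join $\omega_X$ to $f(\omega_X)$ by a smooth path in $B^\circ$.

Over each point of this path, take the unique point of $\mathfrak M$ at which $\kappa$ is K\"ahler. This lift is continuous because the K\"ahler condition is open. Marked manifolds have no non-trivial automorphisms, so the Kuranishi families glue to a smooth family over the path. Each fibre has a unique automorphism acting as $\gamma$. These automorphisms vary smoothly, by the universal property of the Kuranishi family. The last fibre is $X$ with its marking changed by $f$, and its automorphism is $g$ because $f$ commutes with $\gamma$. Parallel transport for a $G$-invariant connection gives $\varphi^{\pm1}$, and $\varphi^*=\rho(f)$ by (M4).

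\smallskip
\noindent(c) \emph{The symplectic case.} By Mongardi~\cite[\S\S3, 5]{Mongardi}, $S$ is the coinvariant lattice of an isometry of order $p$ of the Leech lattice, and it has rank at most $20$. By the tables of H\"ohn--Mason~\cite{HM}, its discriminant is $p^m$, so that $s=0$, with two exceptions. We list them with the group $O_0(S)$ of isometries acting trivially on the discriminant group:
$$
\begin{array}{c|c|c|c|c}
p&\rank S&\text{discriminant}&s&O_0(S)\\\hline
3&18&3^5&4&3^{1+4}{:}2\\
5&20&5^3&2&5^{1+2}{:}4
\end{array}
$$
Let $f$ be an involution in $O_0(S)$, extended to $\Lambda$ by the identity on $\Lambda^\gamma$. By the Torelli theorem it comes from a symplectic involution $\varphi$ of $X$. Its $(-1)$-eigenlattice therefore has rank $8$ \cite[\S5]{Mongardi}.

The isometry $\gamma$ lies in the normal extraspecial subgroup $Q$ of $O_0(S)$. The degrees of the faithful irreducible characters of $Q$ add up to $\rank S$, and these characters are Galois conjugate. So $S\otimes\IC$ is their sum, and non-central elements of $Q$ have trace zero on $S$. Since $\gamma$ has trace $-m$, it generates the centre of $Q$. Hence $f\gamma f=\gamma^{\pm1}$. If $f$ inverted $\gamma$, it would exchange the eigenspaces of $\gamma$ in $S\otimes\IC$ in pairs, and its $(-1)$-eigenlattice would have rank $9$ or $10$. So $f$ commutes with $\gamma$, and $\varphi$ with $g$. Over $\IZ_p$ this eigenlattice is a direct summand without invariants, of rank $8=(p-1)s$. It is thus $I^{\oplus s}$, which proves (1).
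\end{proof}

Since $f^2\equiv1$ modulo $p$, the sequence $f^{p^i}$ converges to an isometry $\varepsilon$ of $\Lambda\otimes\IZ_p$ with $\varepsilon^2=1$. By (1), its $(-1)$-eigenlattice is $I^{\oplus s}$. So Corollary~\ref{cor:R} applies to $\varepsilon$, and $\det(\gamma\varepsilon)=1$. On the summands $\IZ_p$, $I$ and $\IZ_p[G]$, the polynomial $\det(1-q\gamma\varepsilon)$ equals $1-q$, $(1+q^p)/(1+q)$ and $1-q^p$ respectively. By Lemma~\ref{lem:trace}, $(\varphi^*)^{p^i}$ converges to $\rho(\varepsilon)$ and
\begin{equation}\label{eq:theta}
\tr\rho(\gamma\varepsilon)=\Theta_n.
\end{equation}
Proposition~\ref{prop:lower} now gives $h^*(F,\IF_p)\geq\Theta_n$, with no assumption on $\gamma$.

\subsection{The split case}\label{ss:split}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Normalise at an invariant vector $z$. Both $\gamma$ and $f$ fix $z$. By Proposition~\ref{prop:summand}, $H^*(X,\IZ_p)$ is a direct summand of $R(\Lambda)\otimes\IZ_p$, compatibly with $\gamma$ and $\varepsilon$. By Corollary~\ref{cor:R}, $\rho(\varepsilon)$ is a parity. Then \eqref{eq:parity} and \eqref{eq:theta} give $\hh(H^*(X,\IZ))=\Theta_n$. The bounds of Lemma~\ref{lem:upper} and Proposition~\ref{prop:lower}(1) thus coincide. This proves the formula, the degeneracy and the absence of $p$-torsion. The values of $r,s,t$ follow from $\Lambda\cong H^2(X,\IZ)\oplus\IZ$.
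\end{proof}

\subsection{The general case}\label{ss:twisted}

If $F$ is empty, then $\Theta_n=0$ by the inequality above and Theorem~\ref{thm:twisted} holds. We assume that $F\neq\emptyset$.

Choose any $z\in\Lambda$ with $(z,v)=1$ and normalise at $z$. For $u\in\Gamma$, let $N_u$ be the smooth line bundle with $c_1(N_u)=uz-z$, and put $N=N_\gamma$. The $G$-equivariant line bundle $\bigotimes_{i=0}^{p-1}(g^i)^*N$ is topologically trivial, and $G$ acts trivially on its fibres over $F$. As $X$ is simply connected, it has an invariant section $\psi$ without zeros.

\begin{definition}\label{def:L}
Let $\widetilde F=\{w\in N|_F\mid w^{\otimes p}=\psi\}$. This is a $\mu_p$-torsor on $F$, and $\cL$ is the associated complex local system of rank one.
\end{definition}

Two choices of $\psi$ differ by the exponential of an invariant function. A change of $z$ replaces $N$ by $N\otimes g^*A\otimes A^{-1}$ for some line bundle $A$. Neither affects the isomorphism class of $\widetilde F$. In particular, $\widetilde F$ is trivial if $\gamma$ is split. Also $\varphi^*\widetilde F\cong\widetilde F$, since $\varphi^*N$ corresponds to the choice of $fz$.

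By (M4), the orientation preserving subgroup of $\Gamma$ acts on $K(X)$. For $j\in\IZ$, let $K_j$ be the group $K(X)\otimes\IZ_p$ with the twisted action $\alpha\mapsto u(\alpha)\otimes N_u^{j}$.

\begin{proposition}\label{prop:Kj}
If $p\mid n-1$ and $p\nmid j$, then $\hh(K_j)=\Theta_n$.
\end{proposition}

\begin{proof}
One has $pc_1(N)=(\gamma-1)(pz-\sigma z)$ with $pz-\sigma z\in v^\perp$, so the $G$-module $K_j$ depends only on $j$ modulo $p$. For $p\nmid k$, the $k$-th Adams operation is an isomorphism $K_j\to K_{jk}$. It is therefore enough to treat one value of $j$ prime to $p$.

Let $j>2n-2$. By (M2), $\lambda^jE$ vanishes outside the diagonal, so $\lambda^jE=\Delta_!\beta_j$ for some $\beta_j\in K(X)$. The class $\lambda^{2n}E+\lambda^{2n-1}E=\lambda^{2n}(E+1)$ is the $2n$-th Grothendieck gamma operation applied to $E-\rank E$. Its Chern character thus begins with $c_{2n}(E)=[\Delta]$, and $\rank\beta_{2n}+\rank\beta_{2n-1}=1$. Choose $j\in\{2n-1,2n\}$ such that $\beta_j$ has rank prime to $p$. Then $\beta_j$ is invertible in $K(X)\otimes\IZ_p$. Moreover $j\equiv1$ or $2$ modulo $p$, so $p\nmid j$.

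Define $\pi\colon R_j(\Lambda)\otimes\IZ_p\to K_j$ by $c_k(x)\mapsto\lambda^ke(x)$. By (M3) and \eqref{eq:norm} we have $u(e(x))\otimes N_u=e(ux)$, so $\pi$ is equivariant. The universal formulas for $\lambda$-operations give an element $\sum_l C_l'\otimes C_l''\in R_j(\Lambda)\otimes R_j(\Lambda)$ with
$$
\lambda^jE=\sum_l\pi(C_l')^\vee\boxtimes\pi(C_l'').
$$
This element is a polynomial in the tensors $\sum_i\nu_k(x_i^*)\otimes\nu_k(x_i)$, so it is invariant. The map $\alpha\mapsto\sum_l\chi(\alpha\otimes\pi(C_l')^\vee)\,C_l''$ is then equivariant, and its composition with $\pi$ is the multiplication by $\beta_j$. Hence $K_j$ is a direct summand of $R_j(\Lambda)\otimes\IZ_p$, compatibly with $\gamma$ and $f$.

By Corollary~\ref{cor:R}, $\varepsilon$ induces a parity of $K_j$, so $\hh(K_j)=\tr(\gamma\varepsilon|K_j)$. The graded module of $K_j$ for the skeleton filtration is $H^*(X,\IZ_p)$ with the action $\rho$. We conclude by \eqref{eq:theta}.
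\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
By Theorem~\ref{thm:split} we may assume that $p\mid n-1$. Proposition~\ref{prop:lower} gives $h^*(F,\cL)\geq\Theta_n$. For the opposite inequality, consider the vector bundle
$$
W=\bigoplus_{i=0}^{p-1}N\otimes g^*N\otimes\cdots\otimes(g^{i-1})^*N
$$
and the bundle $P\to X$ of lines in $W$. The section $\psi$ gives an isomorphism $N\otimes g^*W\cong W$ that shifts the summands cyclically. This lifts $g$ to $P$, and the lift has order $p$ because $\psi$ is invariant. Over a point of $F$, the fixed lines are spanned by the vectors $(1,w,\ldots,w^{\otimes(p-1)})$ with $w^{\otimes p}=\psi$. So $P^G=\widetilde F$.

Since $g^*\cO(1)\cong\cO(1)\otimes N$, the projective bundle formula gives $K(P)\otimes\IZ_p\cong\bigoplus_{j=0}^{p-1}K_j$. Apply Lemma~\ref{lem:Ksmith} to the mapping cone of $P\to X$. With Proposition~\ref{prop:Kj} we get
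$$
\sum_{j=1}^{p-1}h^*(F,\cL^{\otimes j})\leq\sum_{j=1}^{p-1}\hh(K_j)=(p-1)\Theta_n.
$$
The local systems on the left are Galois conjugate, so $h^*(F,\cL)\leq\Theta_n$.
\end{proof}

\section{Involutions}\label{sec:invol}

From now on $p=2$ and $\gamma$ is a lift of $g$. Since $g^*\equiv\rho(\gamma)$ modulo $2$, the number $\hh(H^*(X,\IZ))$ may be computed with either action.

If $g$ is symplectic, then $S\cong E_8(-2)$ and $g$ has a lift with $\eta=1$ \cite{Mongardi}. This lift has $s=0$. If it is split, Propositions~\ref{prop:R} and~\ref{prop:summand} give $\hH^1(H^*(X,\IZ))=0$, so
$$
\hh(H^*(X,\IZ))=\tr g^*=\chi(F)\leq h^*(F,\IF_2).
$$
By Lemmas~\ref{lem:upper} and~\ref{lem:trace}, \eqref{eq:ss} degenerates and $h^*(F,\IF_2)=\Theta_n$. For $n=2$ the other lift is not split, since $2z-v$ would be a vector of $E_8(-2)$ of square $2$ modulo $4$. Apart from Lemma~\ref{lem:uniquelift}, we may therefore assume below that $g$ is non-symplectic.

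Let $J\subset H^*(X,\IF_2)^G$ be the image of $H^*_G(X,\IF_2)$. The $E_2$-term of \eqref{eq:ss} is generated over $H^*(G;\IF_2)$ by its column $i=0$. So \eqref{eq:ss} degenerates if and only if $J=H^*(X,\IF_2)^G$. The subring $J$ contains the transfers $\alpha+g^*\alpha$ and the norms $\alpha\cdot g^*\alpha$. It also contains the mod $2$ Chern classes of any complex vector bundle with a linear or antilinear lift of the $G$-action, since these are Stiefel--Whitney classes of a real $G$-bundle.

\subsection{Involutions induced by a K3 surface}

In this subsection, $\gamma$ fixes an isotropic vector $z$ with $(z,v)=1$. The vectors $v,z$ span a hyperbolic plane. Its orthogonal complement $\Lambda_0$ is a K3 lattice.

\begin{lemma}\label{lem:model}
The pair $(X,g)$ is diffeomorphic to a fine moduli space of stable objects of class $v$ on a projective K3 surface $\Sigma$, with the involution induced by a holomorphic or antiholomorphic involution $\iota$ of $\Sigma$. The universal class $\cE$ can be chosen with $c_1(\cE)=0$ and with a linear, respectively antilinear, $G$-action. The involution $\iota$ is free if and only if $\gamma$ is of Enriques type. In that case, for $n=2$, the moduli space is $\Sigma^{[2]}$.
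\end{lemma}

\begin{proof}
(a) Assume that $\eta=1$. After a small equivariant deformation, $\NS(X)=T$. Let $\Sigma$ be the K3 surface with Hodge structure $\Lambda_0$. The isometry $\gamma$ is trivial on the hyperbolic lattice $\NS(\Sigma)$, so it comes from an involution $\iota$. By \cite[Corollary~9.9]{MarkmanSurvey}, $X$ is birational to $\Sigma^{[n]}$. By Bayer--Macr\`i~\cite[Theorem~1.2]{BM}, it is a moduli space of stable objects of class $v$ for a stability condition in the distinguished component. The functor $\iota^*$ fixes all central charges and the standard geometric stability conditions, so it fixes this component pointwise. The induced involution of $X$ acts by $1$ on $\NS(X)$ and by $-1$ on its complement, so it is $g$.

The universal complex with $c_1(\cE)=0$ is unique, hence invariant. It is simple and $H^2(G;\IC^*)=0$, so it can be linearised (see \cite{Ploog}).

\smallskip
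\noindent(b) Assume that $\eta=-1$. Then $\delta=v-(2n-2)z$ lies in $S$. Rescale $\omega_X$ so that its real part is orthogonal to $\delta$. After a small equivariant deformation, this real part is very general in $(S\cap\delta^\perp)\otimes\IR$. Take a K\"ahler class $\kappa$ that is very general in $T\otimes\IR$, and use its hyperk\"ahler metric to rotate the complex structure until $\mathrm{Im}\,\omega_X$ becomes a K\"ahler class. Now $g$ is antiholomorphic and $\NS(X)=\IZ\delta$.

As in (a), $X$ is bimeromorphic to $\Sigma^{[n]}$, where now $\NS(\Sigma)=0$. The K\"ahler cone of $\Sigma^{[n]}$ is the whole half of the positive cone on which the exceptional divisor is positive, so $X\cong\Sigma^{[n]}$. By the Torelli theorem for $\Sigma$ and its conjugate, the action of $g$ on $\delta^\perp$ comes from an antiholomorphic involution $\iota$. The induced involution of $\Sigma^{[n]}$ agrees with $g$ on $H^2$, so it is $g$. Finally, we deform $(\Sigma,\iota)$ to a projective real K3 surface. The universal ideal sheaf is then defined over $\IR$.

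\smallskip
By Nikulin's classification \cite{NikulinForms,NikulinFactor}, $\iota$ is free if and only if its invariant lattice is $U(2)\oplus E_8(-2)$, or equivalently its anti-invariant lattice is $U\oplus U(2)\oplus E_8(-2)$. The quotient is then diffeomorphic to an Enriques surface. The lattice $\ker(\gamma+1)$ is the anti-invariant lattice of $\iota$ in case (a), and its invariant lattice in case (b).

It remains to consider case (a) with $n=2$ and $\iota$ free. Then $\Lambda^\gamma=\langle v,z\rangle\oplus U(2)\oplus E_8(-2)$, and every $w\in\Lambda^\gamma$ with $(w,v)=1$ has $w^2\equiv0$ modulo $4$. A flopping wall requires such a vector with $w^2=-2$ \cite[Theorem~5.7]{BM}. Hence $X\cong\Sigma^{[2]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invol}]
Since $\Lambda_0$ is a K3 lattice, $\gamma$ is conjugate in $\Gamma$ to an element of the subgroup $O(H^2(\Sigma,\IZ))$. Lemma~\ref{lem:trace} and Proposition~\ref{prop:R} give $\hh(H^*(X,\IZ))=\Theta_n$. It remains to show that, for the model of Lemma~\ref{lem:model}, \eqref{eq:ss} degenerates if and only if $\iota$ has a fixed point.

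We call a class \emph{equivariant} if it comes from bundles with a linear $G$-action in case (a), or with an antilinear one in case (b). Accordingly, $G$ acts on $\Lambda=K(\Sigma)$ by $x\mapsto\iota^*x$ or by $x\mapsto\iota^*\overline x$. Define $e$ by \eqref{eq:e}. The formula for the diagonal remains valid for stable complexes \cite{MZ}. So, by the proof of Proposition~\ref{prop:summand}, the map $R(\Lambda)/2\to H^*(X,\IF_2)$ is a split surjection of $G$-modules.

Assume that $\iota$ fixes a point $o$. By Proposition~\ref{prop:R}, it is enough to prove that $J$ contains $c_k(e(x))$ for invariant $x$, and $\nu_k(e(y))$ for anti-invariant $y$.

Because of the fixed point, no differential reaches the bottom row in the spectral sequences of $\Sigma$. So every invariant class in $H^2(\Sigma,\IF_2)$ lifts to $H^2_G(\Sigma,\IF_2)$, and every line bundle whose class in $\Lambda$ is invariant is equivariant. These line bundles and the class of $o$ generate $\Lambda^G$. Hence $e(x)$ is equivariant for all $x\in\Lambda^G$, and its Chern classes lie in $J$.

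Let $y$ be anti-invariant. It has rank zero. Let $\cE_o$ be the restriction of $\cE$ to $o\times X$, and put $\cE'=\cE-\mathrm{pr}_X^*\cE_o$; both are equivariant. Represent the Poincar\'e dual of $c_1(y)$ by a map $S^2\to\Sigma$. The pull-back of $\cE'$ to $S^2\times X$ is $\beta\boxtimes e'$, where $\beta$ is the Bott class. By Riemann--Roch, $e'\equiv e(y)$ modulo $\IZ\cE_o$. Since products of classes of positive degree vanish on $S^2$, Newton's formula gives
$$
\mathrm{pr}_{X*}\bigl(c_{k+1}(\cE')\cdot c_1(y)\bigr)=\int_{S^2}c_{k+1}(\beta\boxtimes e')=(-1)^k\nu_k(e').
$$
Modulo $2$, the left-hand side lies in $J$, and so does $\nu_k(\cE_o)$. Hence $\nu_k(e(y))\in J$.

Conversely, assume that $\iota$ is free and that \eqref{eq:ss} degenerates. The equivariant correspondence $c_2(\cE)$ induces a map $H^{4n-2}(X,\IF_2)\to H^2(\Sigma,\IF_2)$. It is the transpose of the inclusion of $H^2(\Sigma,\IF_2)$ as a direct summand of $H^2(X,\IF_2)$, so it is surjective on invariants. Thus every invariant class in $H^2(\Sigma,\IF_2)$ comes from $\Sigma/\iota$. The trace of $\iota$ on $H^2(\Sigma,\IZ)$ is $-2$, so $\hH^0(H^2(\Sigma,\IF_2))\neq0$. By duality, the class of a point is a product of two invariant classes, so it also comes from $\Sigma/\iota$. This is impossible for a double cover.
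\end{proof}

\subsection{Fourfolds}

We now take $n=2$.

\begin{lemma}\label{lem:uniquelift}
Exactly one of the two lifts of $g$ is split.
\end{lemma}

\begin{proof}
The two lifts are $\gamma$ and $-\gamma\tau$, where $\tau(x)=x-(x,v)v$. If $\gamma$ is not split, then $v/2$ lies in the dual of $\Lambda^\gamma$, which is the orthogonal projection of $\Lambda$. So $v=z+\gamma z$ for some $z\in\Lambda$. Then $(z,v)=1$ and $-\gamma\tau(z)=z$.

If both lifts were split, we would get two orthogonal classes $2z-v$ and $2z'-v$ with $(z,v)=(z',v)=1$. But their product is $4(z,z')-2$.
\end{proof}

Let $\gamma$ be the split lift of the non-symplectic involution $g$.

\begin{lemma}\label{lem:lattice}
Either $\gamma$ satisfies the hypothesis of Theorem~\ref{thm:invol}, or the following holds: $t=2$, the integers $r$ and $s$ are even, $s\geq6$, and there is $z\in\Lambda^\gamma$ with $(z,v)=1$ and $z^2=2$.
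\end{lemma}

\begin{proof}
Take $z_0\in\Lambda^\gamma$ with $(z_0,v)=1$, if possible with $z_0^2\equiv0$ modulo $4$. Put $d=-2$ if this is possible, and $d=6$ otherwise. The lattice $\langle v,z_0\rangle$ has odd discriminant, so $t\geq2$. The lattice $\Lambda^\gamma$ has two or three positive directions. It is indefinite, since there is no even definite lattice of rank $2$ and discriminant $1$, or of rank $3$ and discriminant at most $2$. So $M=\Lambda^\gamma\cap v^\perp$ is indefinite. It is $2$-elementary, being the invariant lattice of $\gamma\tau$.

Suppose that $d=6$. For every $x\in\Lambda^\gamma\otimes\IZ_2$ orthogonal to $v$ and $z_0$ we have $(z_0+x)^2\equiv2$, so $x^2\equiv0$ modulo $4$. This orthogonal complement is therefore an even unimodular lattice scaled by $2$. Hence $t=2$, $r$ is even and positive, $s=22-2r$, and the discriminant form of $\Lambda^\gamma$ has integral values. If $r=10$, then $\Lambda^\gamma\cong U\oplus U(2)\oplus E_8(-2)$ by \cite[Theorem~3.6.2]{NikulinForms}. In that lattice any two vectors of square $2$ modulo $4$ have an even product, contrary to $(z_0,v)=1$. So $s\geq6$. Note also that $\rank M\geq3$.

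In both cases put $\delta_0=2z_0-v\in M$. Then $\delta_0^2\equiv d$ modulo $16$, so a multiple of $\delta_0$ by a $2$-adic unit has square $d$. At an odd prime, $M$ is unimodular of rank at least $2$, and at least $3$ if $d=6$, so it represents $d$. By the theorems of Hasse--Minkowski and Witt, some lattice in the genus of $M$ contains a vector of square $d$ that corresponds to these local solutions. By \cite[Theorems~3.6.2, 3.6.3]{NikulinForms}, $M$ is unique in its genus and every isometry of its discriminant form lifts to $M$. So there is $\delta\in M$ with $\delta^2=d$ and $\delta/2\equiv\delta_0/2$ in $M^*/M$. The vector $z=(v+\delta)/2$ lies in $\Lambda^\gamma$, with $(z,v)=1$ and $z^2=(2+d)/4$.
\end{proof}

\begin{proposition}\label{prop:exotic}
In the second case of Lemma~\ref{lem:lattice}, the spectral sequence \eqref{eq:ss} degenerates at $E_2$ and $h^*(F,\IF_2)=\Theta_2$.
\end{proposition}

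\begin{proof}
Put $\delta=2z-v$, a class of square $6$ and divisibility $2$. Write $H^k$ for $H^k(X,\IZ)$ with the action $\rho(\gamma)$. Then $\hH^0(H^2)=\IF_2\delta$, and $V=\hH^1(H^2)\cong\hH^1(\Lambda)$ carries a non-degenerate alternating form of rank $s$.

By Propositions~\ref{prop:R} and~\ref{prop:summand}, $\hH^1(H^4)$ is spanned by the products $\delta y$ with $\gamma y=-y$. Modulo $2$, the class $\delta$ is half the exceptional divisor of $\Sigma^{[2]}$. The integral basis of $H^4$ and the cup products given in \cite[\S6.4]{BNS} show that $y^2-\delta y=2\mu$ for some $\mu\in H^4$. Then $\delta y=\rho(\gamma)\mu-\mu$, so $\hH^1(H^4)=0$. By duality $\hH^1(H^6)\cong V^*$. Hence
$$
\hh(H^*(X,\IZ))=\tr\rho(\gamma)+4s=\Theta_2.
$$
The last equality follows from Lemma~\ref{lem:trace}: one has $\det\gamma=(-1)^{r+s}=1$, and $\Theta_2-\tr\rho(\gamma)=2ts$.

The holomorphic Lefschetz number of $g$ is $1$, so $F\neq\emptyset$. Therefore, in \eqref{eq:ss} and \eqref{eq:tate}, the rows $0$, $2$ and $8$ consist of permanent cycles, and no differential reaches the rows $0$ and $8$. Since $s\geq4$, any $y\in V$ is orthogonal to some $y_1,y_2\in V$ with $(y_1,y_2)=1$. The Fujiki relation gives
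\begin{equation}\label{eq:triple}
\int_Xy\,y_1y_2\,x\equiv(y,x)\pmod 2\qquad\text{for all } x\in H^2.
\end{equation}

\smallskip
\noindent(a) Assume that $\eta=1$. By \eqref{eq:triple}, $\hH^1(H^6)$ is spanned by triple products of classes of $V$, so it consists of permanent cycles of \eqref{eq:tate}. It pairs perfectly with $V$ into the top row. Hence no non-zero class of $V$ or $\hH^1(H^6)$ is a boundary. The odd cohomology of $F$ with coefficients in $\IF_2$ thus has dimension $2s$, and $h^*(F,\IF_2)=\chi(F)+4s=\Theta_2$. We conclude by Lemma~\ref{lem:upper}.

\smallskip
\noindent(b) Assume that $\eta=-1$. Deform and rotate as in the proof of Lemma~\ref{lem:model}, so that $g$ is antiholomorphic and $\NS(X)=\IZ\delta$. By \cite{BD,Laza} and the Torelli theorem, $X$ is the Fano variety of lines of a smooth cubic fourfold, with Pl\"ucker class $\pm\delta$. An isomorphism of such Fano varieties that preserves the Pl\"ucker classes comes from a projective equivalence of the cubics \cite{Charles}. So $g$ is induced by an antilinear map of $\IC^6$, of square $\pm1$, that preserves the cubic. The square is $1$ because the degree is odd. The tautological bundle $\cU$ of rank two thus has an antilinear $G$-action, and $c_1(\cU)c_2(\cU)\in J$. This class has odd degree on $\delta$, since $\int_Xc_1(\cU)^2c_2(\cU)=45$.

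Modulo transfers, $H^6(X,\IF_2)^G$ is dual to $\IF_2\delta\oplus V$. By \eqref{eq:triple} it is spanned by $c_1(\cU)c_2(\cU)$ and triple products. So row $6$ of \eqref{eq:ss} consists of permanent cycles. The only differential left goes from row $4$ to row $2$. If a non-zero class of row $2$ were a boundary, its product with a suitable class of row $6$ would be a non-zero boundary in row $8$. So this differential vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
For odd $p$ we apply Theorem~\ref{thm:split}, and $\Theta_2=\binom{t+s+1}{2}+t$.

Let $p=2$. If $\gamma$ is of Enriques type, then $s\leq2$, so the first case of Lemma~\ref{lem:lattice} holds. By Theorem~\ref{thm:invol}, \eqref{eq:ss} does not degenerate. By Lemma~\ref{lem:model}, $F\cong\Sigma/\iota$, whose mod $2$ Betti numbers are $1,1,12,1,1$.

Otherwise, the symplectic case treated above, Theorem~\ref{thm:invol} and Proposition~\ref{prop:exotic} give the degeneracy and
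$$
h^*(F,\IF_2)=\Theta_2=\binom{t+s+1}{2}+t-s+r.
$$
Here $r=a$, $t+s=24-2a$ and $t-s=1+\eta(23-2m)$.
\end{proof}

\begin{remark}
The covering involution of a double EPW sextic has $a=1$, $m=22$ and $\eta=-1$, so its fixed surface has $h^*(F,\IF_2)=276$. The other lift has $(t,s,r)=(0,20,2)$ and $\Theta_2=192$. The formula modulo $2$ thus fails for the non-split lift.
\end{remark}

\end{document}
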